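# DECAY OF QUANTUM CORRELATIONS AND UNIQUENESS OF THE KMS STATE, UP TO THE CRITICAL POINT.

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a quantum lattice system with bounded finite range interactions has only one KMS state, as soon as the correlations of its Gibbs states with free boundary conditions decay. There is no restriction on the temperature, the dimension, or the one-site Hamiltonians, which may be Schrödinger operators. For ferromagnetic crystals, the heat kernel reduces our hypotheses to the decay of one classical quantity. In particular, the quantum Ising model has a unique KMS state, with exponential decay of the correlations of all local observables, in its whole subcritical phase.

## 1. Introduction.

For a classical spin system, every equilibrium state, seen in a box, is a mixture of Gibbs measures with fixed boundary configurations. Uniqueness therefore follows if the influence of these configurations dies out inside the box (weak mixing, see [22]). For the Ising ferromagnet, this happens at every temperature above the critical one.

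A quantum system cannot be conditioned on its boundary. Amour, Cancelier, Lévy-Bruhl and Nourrigat [2] proved, for lattices of Schrödinger operators at high temperature, that the correlations of bounded local observables decay, and that the Gibbs states with free boundary conditions have a limit. Two questions remain. Does the decay persist until a phase transition takes place? Does it imply that there is no other equilibrium state? We answer the second question in general, and the first one for ferromagnets.

Let us describe the systems. We use the $\ell^\infty$ distance on $\mathbb Z^d$, and we set $\Lambda_n=\{\lambda:|\lambda|\le n\}$. Each site $\lambda$ carries a separable Hilbert space $\mathcal H_\lambda$ and a self-adjoint operator $H_\lambda$, with $e^{-tH_\lambda}$ of trace class for $t>0$. For finite $X$, $\mathcal A_X$ is the algebra of bounded operators on $\mathcal H_X=\otimes_{\lambda\in X}\mathcal H_\lambda$. A *bond* is a set $e$ of diameter $1$. It carries a self-adjoint $B_e\in\mathcal A_e$, and we assume $\sup_e\|B_e\|<\infty$. Any finite range reduces to this case by grouping the sites. We denote by $\partial X$ the set of bonds meeting both $X$ and its complement. If $\Lambda$ is finite and $D$ is a set of bonds (the removed ones), we set
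$$H_{\Lambda,D}=\sum_{\lambda\in\Lambda}H_\lambda+\sum_{e\subset\Lambda,\ e\notin D}B_e,\qquad \rho_{\Lambda,D}(A)=Z_{\Lambda,D}^{-1}\,{\rm Tr}\big(e^{-\beta H_{\Lambda,D}}A\big),\tag{1.1}$$
where $Z_{\Lambda,D}={\rm Tr}\,e^{-\beta H_{\Lambda,D}}$. We write ${\rm Cov}_{\Lambda,D}(A,B)=\rho_{\Lambda,D}(AB)-\rho_{\Lambda,D}(A)\rho_{\Lambda,D}(B)$, and we omit $D$ when it is empty.

The finite volume dynamics converge to a group of automorphisms of the norm closure of $\bigcup_X\mathcal A_X$ (see [24]). A *KMS state* will mean a $\beta$-KMS state of this group which is normal on each $\mathcal A_X$. Normality is automatic for finite dimensional spins.

In order to treat all boundary conditions together, we use the following notion. A *system over $\Lambda_L$* is a von Neumann algebra $M$, containing $\mathcal A_{\Lambda_L}$ as a unital von Neumann subalgebra, with a dynamics $\alpha$ and a faithful normal $\beta$-KMS state $\omega$. We require that the perturbation of $\alpha$ by $-\sum_{e\in\partial\Lambda_{L-1}}B_e$ acts on $\mathcal A_{\Lambda_{L-1}}$ as the evolution generated by $H_{\Lambda_{L-1}}$. There are two main examples.

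- Every KMS state of the infinite lattice gives such a system for every $L$, through its GNS representation.
- So does the Gibbs state of $H_\Lambda+W$, where $\Lambda\supset\Lambda_L$ is finite and $W$ is any bounded self-adjoint operator supported outside $\Lambda_{L-1}$.

A function is called *negligible* if it is bounded by $Ce^{-r^\kappa}$ for some $C,\kappa>0$. The letter $\eta$ always denotes a negligible function, which may change from line to line. Our hypotheses concern only the states (1.1), and they are required uniformly in $\Lambda$ and $D$.

$(H_1)$ *If $A\in\mathcal A_{E_1}$ and $B\in\mathcal A_{E_2}$, where $E_1,E_2\subset\Lambda$, then*
$$|{\rm Cov}_{\Lambda,D}(A,B)|\le|E_1|\ \eta({\rm dist}(E_1,E_2))\ \|A\|\,\|B\|.$$

$(H_2)$ *There exists $\nu\ge1$ with the following property, for all large $a$. If $X_1,\dots,X_k\subset\Lambda$ have diameters $\le a$ and mutual distances $\ge a^\nu$, and if $A_j\in\mathcal A_{X_j}$ satisfy $0\le A_j\le1$, then*
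$$\rho_{\Lambda,D}\Big(\prod_j(1+A_j)\Big)\le\prod_j\big(1+\rho_{\Lambda,D}(A_j)+\eta(a)\big).$$

The second hypothesis is a weak form of decay for many observables. Its role is to exclude a coexisting phase which free boundary conditions would not select, as may happen at a first order transition.

**Theorem 1.1.** *Assume $(H_1)$ and $(H_2)$ at some $\beta>0$. Then there is a negligible function $\eta$ such that, for each $L$ and each system $(M,\alpha,\omega)$ over $\Lambda_L$,*
$$|\omega(A)-\rho_{\Lambda_L}(A)|\le\eta(L)\,\|A\|\qquad\forall A\in\mathcal A_{\Lambda_{L/2}}.\tag{1.2}$$
*The infinite system has exactly one KMS state, which is the limit of the $\rho_{\Lambda_L}$.*

No translation invariance is assumed, either for the interaction or for the states.

We shall verify the hypotheses for two kinds of *ferromagnets*.

- *Crystals.* Here $\mathcal H_\lambda=L^2(I)$, where $I=\mathbb R$, or $I=\,]-1,1[$ with Dirichlet conditions, and $H_\lambda=-\frac{h^2}2\frac{d^2}{dx^2}+U(x)$. The potential $U$ is even, continuous on $\overline I$ and bounded from below, with $e^{-tH_\lambda}$ of trace class. We are given an odd, continuous, nondecreasing function $b$ with $\sup b=1$.
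- *The quantum Ising model.* Here $\mathcal H_\lambda=\ell^2(\{-1,1\})$, $H_\lambda=-\gamma\sigma^1$ with $\gamma>0$, and $b(x)=x$.

In both cases $B_e=-Jb(x_\lambda)b(x_\mu)$, with $J\ge0$, if $e=\{\lambda,\mu\}$ is a pair of nearest neighbours, and $B_e=0$ otherwise. We denote by $\theta(n)$ the mean value of $b(x_0)$ in the Gibbs state of $\Lambda_n$ with the $+$ boundary condition, where $b(x_\mu)$ is replaced by $1$ for $\mu\notin\Lambda_n$. This is a classical quantity: it involves only the diagonal of a heat kernel.

**Theorem 1.2.** *For a ferromagnet, (1.2) holds if and only if $\theta$ is negligible. In this case, the KMS state is unique. Moreover, for $A\in\mathcal A_{E_1}$, $B\in\mathcal A_{E_2}$, $r\ge1$ and ${\rm dist}(E_1,E_2)>3r+3$, we have*
$$|{\rm Cov}_{\Lambda,D}(A,B)|\le C\,\Big(r^d\,\theta(r)\,\min(|E_1|,|E_2|)\Big)^{1/2}\|A\|\,\|B\|,\tag{1.3}$$
*where $C$ depends only on $d$ and $\beta J$.*

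In [2], the temperature is high, and the constant for two general operators is an unspecified function of $|E_1\cup E_2|$. The last theorem shows how far Theorem 1.2 reaches. We set $\chi=\sum_\lambda\sup_n\rho_{\Lambda_n}(x_0x_\lambda)$.

**Theorem 1.3.** *a) Consider the quantum Ising model, or a crystal with $I=\,]-1,1[$, $b(x)=x$, $U\in C^1([-1,1])$ and $U'$ convex on $[0,1]$. If $\chi<\infty$, then $\theta$ decays exponentially. Hence (1.2) holds, the KMS state is unique, and the correlations of all local observables decay exponentially.*

*b) For the quantum Ising model in any dimension, let $J_c(\beta,\gamma)$ be the threshold of spontaneous magnetization. The conclusions of a) hold for every $J<J_c$. For $J>J_c$, there are several KMS states.*

The point $J=J_c$ is not covered. For crystals, we do not prove that $\theta$ is negligible whenever the spontaneous polarization vanishes at a larger coupling; the analogue for real valued classical spins is studied in [26].

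Uniqueness of the KMS state is classical in dimension one [3] and at high temperature (see [8], [15], [17]). Beyond these regimes, much is known about the *Euclidean* Gibbs measures, which live on spaces of loops ([1], [20]). For the quantum Ising model, their transition is sharp, by Björnberg and Grimmett [6] and Crawford and Ioffe [12]; point b) uses this result. But a quantum boundary condition gives complex weights to the loops. Its a priori cost is $e^{CL^{d-1}}$, and a decay like $e^{-cL}$ does not compensate it. To our knowledge, uniqueness of the KMS state throughout the subcritical phase was not known for $d\ge2$.

Decay of correlations is known to imply local indistinguishability within a given family of Gibbs states ([7], [9]), or among the perturbations of a given KMS state [5]. It also yields circuits of local channels connecting Gibbs states ([7], [11], and Ma, Khemani and Sang [21]). For commuting Hamiltonians, Yin and Khemani [28] deduce a spectral gap from such connections. We borrow the idea of these circuits. The difficulty is that we must apply them to an unknown state, possibly very far from the one they were designed for.

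The main new tool is Proposition 3.1. It removes a bond by a channel whose cost in free energy, in any state, is bounded by the probability of one local event, and this event is rare for free boundary conditions. Its proof combines the generators of [10], [14], a time average like that of [11], and the "extra head" stopping rule of Liggett (see [18]). Since a KMS state cannot lower its free energy locally (the principle of [4]), the expected number of rare events in a box is then controlled by their expected number near its boundary. We conclude by iteration, as in the hole-filling method for elliptic equations.

Section 2 recalls the tools. Proposition 3.1 is stated in Section 3, and proved in Sections 3 and 4. In Section 5 we split a box, and Theorem 1.1 follows in Section 6. The heat kernel of ferromagnets is studied in Section 7, and Section 8 contains the proofs of Theorems 1.2 and 1.3.

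## 2. Perturbations of KMS states, and relative entropy.

In Sections 2 to 6 we take $\beta=1$, by rescaling. The constants $C,c$ and the functions $\eta$ depend only on $d$, on $\sup\|B_e\|$, and on the data in $(H_1)$, $(H_2)$. A *channel* is a normal, unital, completely positive map.

Let $\varphi$ be a faithful normal positive functional on $M$, not necessarily normalized, which is KMS for $\alpha$. If $\Gamma$ is an entire element and $A\in M$, then
$$\varphi(\Gamma A)=\varphi(A\,\alpha_i(\Gamma)),\qquad\varphi(\Gamma^*A^*A\Gamma)\le\|\alpha_{-i/2}(\Gamma)\|^2\,\varphi(A^*A).\tag{2.1}$$
We denote by $S(\psi|\varphi)$ Araki's relative entropy of normal positive functionals, equal to ${\rm Tr}\,\psi(\log\psi-\log\varphi)$ for density matrices. We use the following standard facts (see [8], Section 5.4, [13], and [25], Chapter 5).

**(a)** For $W=W^*\in M$, there is a perturbed dynamics $\alpha^W$, with a faithful KMS functional $\varphi^W$. If $\varphi={\rm Tr}(e^{-H}\,\cdot)$, then $\varphi^W={\rm Tr}(e^{-H-W}\,\cdot)$. Successive perturbations add, and $S(\psi|\varphi^W)=S(\psi|\varphi)+\psi(W)$.

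**(b)** $S$ decreases under channels, is additive on direct sums, and is jointly subadditive. It decreases when its second argument increases, and $S(\psi|t\varphi)=S(\psi|\varphi)-\psi(1)\log t$.

**(c)** If $\psi$ is a state on a tensor product, with restrictions $\psi_1,\psi_2$, then $S(\psi|\varphi_1\otimes\varphi_2)\ge S(\psi_1|\varphi_1)+S(\psi_2|\varphi_2)$. Equality holds if $\psi$ is a product.

**(d)** For two states, $\|\psi-\varphi\|^2\le2S(\psi|\varphi)$, and $\psi(T)\le S(\psi|\varphi)+\log\varphi(e^T)$ if $T=T^*$.

Now let $(M,\alpha,\omega)$ be a system over $\Lambda_L$. For a set $D$ of bonds contained in $\Lambda_{L-1}$, we set
$$W_D=-\sum_{e\in D}B_e+\log\frac{Z_{\Lambda_L,D}}{Z_{\Lambda_L}},\qquad\alpha^D=\alpha^{W_D},\qquad\omega_D=\omega^{W_D}.\tag{2.2}$$
We have $\|W_D-W_{D'}\|\le C|D\triangle D'|$. In the *free system*, where $M=\mathcal A_{\Lambda_L}$ and $\omega=\rho_{\Lambda_L}$, we have $\omega_D=\rho_{\Lambda_L,D}$. In general, the mass $\omega_D(1)$ is unknown, and we shall never need it.

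If $X\subset\Lambda_{L-2}$, then $M=\mathcal A_X\otimes M_X$, where $M_X$ is the relative commutant. If $D\supset\partial X$, then $\alpha^D$ acts on $\mathcal A_X$ through $H_{X,D}$. For each $y\ge0$ in $M_X$, the functional $A\mapsto\omega_D(Ay)$ is then KMS on $\mathcal A_X$, hence proportional to $\rho_{X,D}$. Therefore
$$\omega_D=\rho_{X,D}\otimes\omega'\qquad\text{if }D\supset\partial X,\tag{2.3}$$
for some positive functional $\omega'$ on $M_X$.

Finally, the Lieb-Robinson bound holds with arbitrary one-site Hamiltonians [23]. Together with Duhamel's formula for the bonds of $\partial Y$, it gives some $v>0$ such that
$$\big\|\alpha^D_t(B_e)-e^{itH_{Y,D}}B_e\,e^{-itH_{Y,D}}\big\|\le Ce^{v|t|-r}\tag{2.4}$$
if $Y\subset\Lambda_{L-2}$ contains all the sites within distance $r$ of $e$. In the free system, $Y$ may be any subset of $\Lambda_L$ with this property.

## 3. Removing one bond: a Markov generator.

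Let $D$ be as above, $e\notin D$ a bond, and $\lambda_0\in e$. For a large integer $\ell$, we set
$$r=\ell^{2d+1},\qquad X=\lambda_0+\Lambda_\ell,\qquad Y=\lambda_0+\Lambda_r,$$
and we assume $Y\subset\Lambda_{L-2}$. We introduce
$$D_1=D,\qquad D_2=D\cup\{e\},\qquad D_3=D_2\cup\partial X,\qquad\varphi_s=\omega_{D_s}.$$

**Proposition 3.1.** *Assume $(H_1)$, and let $(p,q)=(1,2)$ or $(2,1)$. There exist a channel $\Phi^0$ on $\mathcal A_Y$ and $F^0\in\mathcal A_Y$, with $0\le F^0\le1$, such that*
$$\rho_{\Lambda_L,D_p}(F^0)+\|\rho_{\Lambda_L,D_p}\circ\Phi^0-\rho_{\Lambda_L,D_q}\|\le\eta(\ell).\tag{3.1}$$
*For each system over $\Lambda_L$, there exist moreover a channel $\Phi$ on $M$ and $F\in M$, with $0\le F\le1$, such that*
$$\|\Phi-\Phi^0\|+\|F-F^0\|\le\eta(\ell),\tag{3.2}$$
*and, for every normal state $\psi$ on $M$,*
$$S(\psi\circ\Phi\,|\,\varphi_q)\le S(\psi|\varphi_p)+C\ell^d\,\psi(F)+2e^{-\ell}.\tag{3.3}$$

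Here $\Phi^0$ is extended by the identity outside $Y$. It is essential that $\Phi^0$ and $F^0$ do not depend on the system.

*1. A switch with three positions.* Let $e_{ss'}$ be the matrix units of $M_3(\mathbb C)$. On $M\otimes M_3(\mathbb C)$, we perturb $\alpha\otimes{\rm id}$ and $\omega\otimes{\rm Tr}$ by $\sum_sW_{D_s}\otimes e_{ss}$. We obtain a dynamics $\hat\alpha$, with the KMS functional $\varphi(x)=\sum_s\varphi_s(x_{ss})$.

For $s=1,2$, let $V_s=W_{D_{s+1}}-W_{D_s}$, so that $\|V_1\|\le C$ and $\|V_2\|\le C\ell^d$. We have $\hat\alpha_t(e_{s+1,s})=u_s(t)\otimes e_{s+1,s}$, where the unitary $u_s$ satisfies
$$u_s'(t)=i\,u_s(t)\,\alpha_t^{D_s}(V_s),\qquad u_s(0)=1.\tag{3.4}$$
With $\tau_s=(2+2\|V_s\|)^{-1}$ and $f_s(t)=(\sqrt\pi\,\tau_s)^{-1}e^{-t^2/\tau_s^2}$, we set
$$K_s=\int f_s(t)\,u_s(t)\,dt,\qquad\Gamma_s=K_s\otimes e_{s+1,s}.$$
Since $\|u_s(t)-1\|\le|t|\,\|V_s\|$, we have
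$$\|K_s\|\le1,\qquad\|K_s-1\|\le1/2,\qquad\|K_s^{-1}\|\le2.\tag{3.5}$$
The element $\Gamma_s$ is entire, and
$$\hat\alpha_z(\Gamma_s)=\int f_s(t-z)\,u_s(t)\,dt\otimes e_{s+1,s}.\tag{3.6}$$
For $|{\rm Im}\,z|\le1$, the norm of (3.6) is at most $e^{1/\tau_s^2}$. This is a constant for $s=1$. In both cases it is at most $\Theta:=e^{C_1\ell^{2d}}$, for a suitable $C_1$.

*2. The generator.* We set $\widetilde\Gamma=\hat\alpha_{i/2}(\Gamma^*)$. This operation is an involution, so it permutes the family $\mathcal J=\{\Gamma_1,\Gamma_2,\widetilde\Gamma_1,\widetilde\Gamma_2\}$. Let
$$Q=\sum_{\Gamma\in\mathcal J}\Gamma^*\Gamma,\qquad G=\int\hat\alpha_{t+i/4}(Q)\,\frac{dt}{\cosh2\pi t}.$$
Both are diagonal in the switch. Let $\Pi=\rho_{X,D_3}\otimes{\rm id}$ be the partial expectation from $M$ onto $M_X$. For $x=\sum_sx_s\otimes e_{ss}$ in the diagonal algebra $M^3$, we set
$$\mathcal Lx=\sum_{\Gamma\in\mathcal J}\Gamma^*x\Gamma-G^*x-xG+(\Pi x_3-x_3)\otimes e_{33}.$$

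**Lemma 3.2.** *The map $P=(1-\mathcal L)^{-1}$ is a channel on $M^3$, and $\varphi\circ P=\varphi$. With the notation $|A|_s=\varphi_s(A^*A)^{1/2}$, we have*
$$\sum_{s=1}^2|x_{s+1}K_s-K_sx_s|_s^2+|x_3-\Pi x_3|_3^2\le2\,\varphi(1)\,\|x\|\,\|\mathcal Lx\|.\tag{3.7}$$

*Proof.* The Poisson formula for the strip $|{\rm Im}\,z|<1/4$ reads
$$\int\big(\hat\alpha_{t+i/4}(Q)+\hat\alpha_{t-i/4}(Q)\big)\frac{dt}{\cosh2\pi t}=Q.$$
Hence $G+G^*=Q$ and $G+\hat\alpha_i(G^*)=\hat\alpha_{i/2}(Q)$. By the first equality, $\mathcal L$ is a bounded generator of Lindblad form, with $\mathcal L1=0$. Thus $P=\int_0^\infty e^{-t}e^{t\mathcal L}dt$ is a channel.

By the second equality and (2.1), $\varphi(G^*x+xG)=\varphi(x\,\hat\alpha_{i/2}(Q))$. By (2.1) again,
$$\varphi(\Gamma^*x\Gamma)=\varphi\big(x\,\Gamma\,\hat\alpha_i(\Gamma^*)\big)=\varphi\big(x\,\hat\alpha_{i/2}(\widetilde\Gamma^*\widetilde\Gamma)\big),$$
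and the sum over $\mathcal J$ gives the same value. Since $\varphi_3\circ\Pi=\varphi_3$ by (2.3), we get $\varphi\circ\mathcal L=0$, and so $\varphi\circ P=\varphi$.

A direct computation, with the inequality $\Pi(y^*y)\ge(\Pi y)^*\Pi y$, gives
$$\mathcal L(x^*x)-(\mathcal Lx)^*x-x^*\mathcal Lx\ \ge\ \sum_{\Gamma\in\mathcal J}[x,\Gamma]^*[x,\Gamma]+(x_3-\Pi x_3)^*(x_3-\Pi x_3)\otimes e_{33}.$$
We apply $\varphi$, and we keep only $\Gamma_1$ and $\Gamma_2$ in the sum. This proves (3.7). $\square$

*3. Localization.* We repeat the construction in $\mathcal A_Y\otimes M_3(\mathbb C)$, with the Hamiltonians $H_{Y,D_s}$ and the same additive constants as in (2.2). The $V_s$ and $\tau_s$ are unchanged. We obtain $u_s^0$, $\mathcal L^0$ and a channel $P^0$, which do not depend on the system. By (3.4) and (2.4),
$$\|u_s(t)-u_s^0(t)\|\le C\ell^d\min\big(1,e^{(v+1)|t|-r/2}\big).$$
By (3.6), for $|{\rm Im}\,z|\le1$, the two versions of $\hat\alpha_z(\Gamma_s)$ differ by at most $C\ell^d\,\Theta\min(1,e^{(v+1)|{\rm Re}\,z|-r/2})$. We insert this in the definitions of $Q$ and $G$, and we use $P-P^0=P(\mathcal L-\mathcal L^0)P^0$. It follows that
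$$\|P-P^0\|\le C\ell^d\,\Theta^2e^{-cr}.\tag{3.8}$$

## 4. Proof of Proposition 3.1.

We shall iterate $P$, observe the switch after each iteration, and stop when it has been as often in position $q$ as in position $p$. We set
$$m=\lceil\Theta^4e^{2\ell}\rceil,\qquad N=m^2.$$

*First step. The stopping rule.* We write $(Px)_s=\sum_{s'}P_{ss'}(x_{s'})$, where the $P_{ss'}$ are completely positive maps on $M$. By Lemma 3.2,
$$\sum_{s'}P_{ss'}(1)=1,\qquad\sum_s\varphi_s\circ P_{ss'}=\varphi_{s'}.\tag{4.1}$$
For a word $w=(w_0,\dots,w_n)$ in the letters $1,2,3$, let $T_w=P_{w_0w_1}\circ\dots\circ P_{w_{n-1}w_n}$. Let $\sigma(p)=1$, $\sigma(q)=-1$ and $\sigma(3)=0$. For a word with $w_0=p$, consider the sums $\sigma(w_0)+\dots+\sigma(w_k)$.

- The word is a *success* if $n\le N$, and these sums are positive for $k<n$ and zero for $k=n$. It then ends with $q$.
- It is a *failure* if $n=N$, and all these sums are positive.

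Let $\Psi_0$ be the sum of the $T_w$ over the successes. For $s=1,2,3$, let $\Psi_s$ be their sum over the failures ending with $s$. We set
$$\Phi=\Psi_0+\Psi_1+\Psi_2+\Psi_3,\qquad F=\Psi_1(1)+\Psi_2(1)+\Psi_3(1),$$
and we define $\Phi^0$, $F^0$ in the same way from $P^0$.

Consider the channel acting on the functions $y$ from words to $M$ as follows. It leaves $y(w)$ unchanged if $w$ is a success or a failure, and replaces it by $\sum_sP_{w_ns}(y(ws))$ otherwise. Its $N$-th power, evaluated at the word $(p)$, is $\sum T_w(y(w))$, summed over successes and failures. Therefore $\Phi$ is a channel and $0\le F\le1$. Also, $\|\Phi-\Phi^0\|$ and $\|F-F^0\|$ are at most $N\|P-P^0\|$. Since $N\le e^{C\ell^{2d}}$ and $r=\ell^{2d+1}$, (3.2) follows from (3.8).

The purpose of this rule is the exact domination
$$\varphi_p\circ\Psi_0\le\varphi_q,\qquad\varphi_p\circ\Psi_s\le\varphi_s\quad(s=1,2,3).\tag{4.2}$$
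Indeed, by (4.1), $\varphi_{w_0}\circ T_w$ is the sum of the $\varphi_{w'_0}\circ T_{w'}$ over all the words $w'$ of $N+1$ letters which end with $w$. The sum over all the $w'$ ending with the letter $s$ is $\varphi_s$. This gives the second inequality. Next, no success is a proper suffix of another one, since the latter would have a proper prefix of sum zero. Each $w'$ is thus counted at most once in $\varphi_p\circ\Psi_0$, and the first inequality follows.

*Second step. Proof of (3.3).* Let $\varepsilon=e^{-\ell}$ and $\psi_s=\psi\circ\Psi_s$. By (b), then by (a) and (4.2),
$$\begin{aligned}S(\psi\circ\Phi|\varphi_q)&\le S\big(\psi_0\,|\,(1-\varepsilon)\varphi_q\big)+\sum_{s=1}^3S\big(\psi_s\,|\,\tfrac\varepsilon3\varphi_q\big)\\&\le\sum_{s=0}^3S(\psi\circ\Psi_s|\varphi_p\circ\Psi_s)+2\varepsilon+\Big(\log\frac3\varepsilon+\max_s\|W_{D_q}-W_{D_s}\|\Big)\psi(F).\end{aligned}$$
The map $(x_0,\dots,x_3)\mapsto\sum_s\Psi_s(x_s)$ is a channel from $M^4$ to $M$. The sum in the last line is therefore at most $S(\psi|\varphi_p)$, and (3.3) is proved.

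*Third step. The probability of a failure.* For the rest of this section, we work in the free system, where the $\varphi_s$ are states. By (4.2), $\|\varphi_p\circ\Phi-\varphi_q\|\le2\varphi_p(F)$. In view of (3.2), it is enough, for (3.1), to prove that $\varphi_p(F)\le\eta(\ell)$.

By (4.1), the numbers $\frac13\varphi_{w_0}(T_w(1))$ define a stationary random sequence $(w_k)_{k\ge0}$. Let $\Sigma_j=\sum_{k<j}\sigma(w_k)$. Call an index $k$ *bad* if $(w_k,\dots,w_{k+N})$ is a failure. This event has probability $\varphi_p(F)/3$.

If $k<N$ is bad, then $\Sigma_j>\Sigma_k$ for $k<j\le N$. The values of $\Sigma_k$ at the bad indices $k<N$ are thus distinct, and their number is at most $\Sigma_N-\min_{j\le N}\Sigma_j$. We cut the $N$ indices into $m$ blocks of length $m$. This difference is at most $m$ plus the sum of the absolute values of the block sums. Taking expectations,
$$\varphi_p(F)\le\frac3m\big(1+\mathbb E|\Sigma_m|\big).\tag{4.3}$$

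We regard $\sigma$ as an element of $M^3$, and we set
$$x=m^{-2}\sum_{k=1}^{m-1}(m-k)\,P^k\sigma.$$
Since $\mathbb E[\sigma(w_0)\sigma(w_k)]=\frac13\varphi(\sigma P^k\sigma)$, we have
$$m^{-2}\,\mathbb E\,\Sigma_m^2\le m^{-1}+|\varphi_1(x_1)-\varphi_2(x_2)|.\tag{4.4}$$
We have $\|x\|\le1$. Since $\mathcal LP=P-1$, a summation by parts gives $\|\mathcal Lx\|\le2/m$.

*Fourth step. Use of $(H_1)$.* Each of the three seminorms in (3.7) is at most $\delta=(12/m)^{1/2}$. By (2.1), we have $|AK_s|_s\le\Theta\,|A|_{s+1}$. Let $y=\Pi x_3$, which is supported outside $X$, and let $z=K_2^{-1}yK_2$. We write
$$x_2-z=K_2^{-1}\big[(K_2x_2-x_3K_2)+(x_3-y)K_2\big],$$
and similarly for $x_1-K_1^{-1}zK_1$. With (3.5), we obtain
$$|x_2-z|_2\le4\Theta\delta,\qquad|x_1-K_1^{-1}zK_1|_1\le10\,\Theta^2\delta.$$
By the choice of $m$, both are at most $Ce^{-\ell}$.

Let us write $\approx$ for an equality up to $\eta(\ell)$ in norm. The operator $V_2$ involves only bonds of $\partial X$. By (3.4) and (2.4), $K_2$ is $\approx$ an operator supported outside $\lambda_0+\Lambda_{\ell/2}$, which still satisfies (3.5). Hence $z\approx z'$, where $z'$ is supported outside $\lambda_0+\Lambda_{\ell/2}$ and $\|z'\|\le2$.

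Define $K_1^\sharp$ by $\hat\alpha_i(\Gamma_1)=K_1^\sharp\otimes e_{21}$, so that $\|K_1^\sharp\|\le C$. In the same way, $K_1$ and $K_1^\sharp$ are $\approx$ operators supported in $\lambda_0+\Lambda_{\ell/4}$. In particular $K_1^{-1}zK_1\approx z'$, and therefore
$$\varphi_1(x_1)\approx\varphi_1(z'),\qquad\varphi_2(x_2)\approx\varphi_2(z').$$
The KMS condition (2.1), applied to $\Gamma_1$ and $A\otimes e_{12}$, gives $\varphi_2(K_1A)=\varphi_1(AK_1^\sharp)$. We take $A=z'$ and $A=1$, and we apply $(H_1)$ to both states:
$$\varphi_2(K_1)\,\varphi_2(z')\approx\varphi_1(z')\,\varphi_1(K_1^\sharp)=\varphi_1(z')\,\varphi_2(K_1).$$
Since $|\varphi_2(K_1)|\ge1/2$, we obtain $\varphi_1(z')\approx\varphi_2(z')$. By (4.3) and (4.4), $\varphi_p(F)\le\eta(\ell)$. Proposition 3.1 is proved. $\square$

## 5. Splitting the box $\Lambda_L$.

From now on, $L$ is large and $\ell=\lfloor L^\kappa\rfloor$, where $\kappa>0$ is small and will be fixed in Section 6. Thus $L^C\eta(\ell)$ is a negligible function of $L$. We keep $r=\ell^{2d+1}$, and we set $R=C_2r^{d+1}$, with a large enough integer $C_2$.

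**Proposition 5.1.** *Assume $(H_1)$, and let $L/2\le n\le3L/4$. There are operators $0\le F_{n,j}\le1$, two for each bond of $\partial\Lambda_n$, each supported within distance $R$ of its bond, with the following properties.*

*i) We have $\rho_{\Lambda_L}(F_{n,j})\le\eta(L)$. The restrictions of $\rho_{\Lambda_L}$ and $\rho_{\Lambda_n}$ to $\mathcal A_{\Lambda_{n-R}}$ differ in norm by at most $\eta(L)$.*

*ii) For each system over $\Lambda_L$, there is a normal state $\psi$ on $\mathcal A_{\Lambda_n}$, which differs from $\omega$ by at most $\eta(L)$ on $\mathcal A_{\Lambda_{n-R}}$, and satisfies*
$$S(\psi|\rho_{\Lambda_n})\le C\ell^d\sum_j\omega(F_{n,j})+\eta(L).\tag{5.1}$$

*Proof. First step. The sequence of operations.* Let $g=|\partial\Lambda_n|$. We divide the bonds of $\partial\Lambda_n$ into at most $Cr^d$ classes, in such a way that the cubes $Y$ of a same class are disjoint. Then we perform three operations.

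1. We remove these bonds one at a time, class after class, by Proposition 3.1. This defines $\Phi_j,F_j$ and $\Phi_j^0,F_j^0$ for $1\le j\le g$.
2. We apply the channel $\Pi_n=\rho_{\Lambda_n}\otimes{\rm id}$.
3. We restore the bonds one at a time, class after class. This defines the same objects for $g<j\le2g$.

Let $F_{n,j}=\Phi^0_1\circ\dots\circ\Phi^0_{j-1}(F_j^0)$, where $\Pi_n$ is inserted after $\Phi^0_g$ if $j>g$. The channels of one class enlarge a support by at most $2r$, and $\Pi_n$ does not enlarge it. This proves the statement on the supports.

In the free system, by (3.1), the state reached after each operation with the $\Phi_j^0$ is within $2g\,\eta(\ell)$ of the corresponding $\rho_{\Lambda_L,D}$. Here we use that $\rho_{\Lambda_L,\partial\Lambda_n}$ is invariant under $\Pi_n$. Moreover, the $\Phi_j^0$ fix $\mathcal A_{\Lambda_{n-R}}$. Point i) follows.

*Second step. The entropy balance.* In a general system, let $\psi_j$ be the state obtained from $\omega$ just after $\Phi_j$, and let $\psi$ and $\psi'$ be the restrictions of $\psi_g$ to $\mathcal A_{\Lambda_n}$ and to its relative commutant. By (3.2), $\psi$ differs from $\omega$ by at most $\eta(L)$ on $\mathcal A_{\Lambda_{n-R}}$. By (3.2) and (3.3), the $j$-th operation increases the relative entropy by at most
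$$\epsilon_j=C\ell^d\,\omega(F_{n,j})+\eta(L).$$

We start from $S(\omega|\omega)=0$. By (2.3), $\omega_{\partial\Lambda_n}=\rho_{\Lambda_n}\otimes\omega'$. Hence, by (c),
$$S(\psi|\rho_{\Lambda_n})+S(\psi'|\omega')\le S(\psi_g|\omega_{\partial\Lambda_n})\le\sum_{j\le g}\epsilon_j.$$
After $\Pi_n$, the state is $\rho_{\Lambda_n}\otimes\psi'$, and its entropy relative to $\omega_{\partial\Lambda_n}$ is $S(\psi'|\omega')$. When all the bonds are restored, the reference functional is again the state $\omega$. Therefore
$$0\le S(\psi_{2g}|\omega)\le S(\psi'|\omega')+\sum_{j>g}\epsilon_j.$$
These inequalities show that $S(\psi'|\omega')$ is finite. Combining them eliminates this term, and gives (5.1). $\square$

## 6. Proof of Theorem 1.1.

We fix a system over $\Lambda_L$. For $1\le k\le k_*=\lfloor L/(12R)\rfloor$, we set
$$n_k=\lceil L/2\rceil+3kR-1,\qquad a_k=\sum_j\omega(F_{n_k,j}),\qquad A_k=a_1+\dots+a_k.$$
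For $k\ge2$, all the $F_{n_i,j}$ with $i<k$ are supported in $\Lambda_{n_k-R}$, in sets of diameter at most $a=2R+1$. We divide them into at most $Ca^{\nu d}$ classes, so that in each class these sets are at mutual distances $\ge a^\nu$.

For one class $\mathcal C$, let $T=\sum_{F\in\mathcal C}\log(1+F)$. Then $T\ge(\log2)\sum_{F\in\mathcal C}F$ and $\|T\|\le CL^d$. By point i) of Proposition 5.1, $\rho_{\Lambda_{n_k}}(F)\le\eta(L)$ for each $F\in\mathcal C$. Hence, by $(H_2)$,
$$\log\rho_{\Lambda_{n_k}}(e^T)\le\eta(L).$$
We apply (d) to the state $\psi$ given by point ii) for $n=n_k$. We obtain $\omega(T)\le C\ell^da_k+\eta(L)$. Summing over the classes,
$$A_{k-1}\le K\,(A_k-A_{k-1})+\eta(L),\qquad K=C\ell^da^{\nu d}.$$
With the same function $\eta$, this can be written
$$A_{k-1}-\eta(L)\le\frac K{K+1}\big(A_k-\eta(L)\big).$$

Both $K$ and $R$ are bounded by fixed powers of $\ell$. We choose $\kappa$ such that $KR\le L^{1/2}$ for large $L$. Since $A_{k_*}\le CL^d$, the iteration gives
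$$a_1\le\eta(L)+CL^d\,e^{-c\sqrt L}.$$
Thus $a_1$ is negligible. By (5.1) with $n=n_1$, and by (d), $\|\psi-\rho_{\Lambda_{n_1}}\|\le\eta(L)$. On $\mathcal A_{\Lambda_{L/2}}$, the state $\psi$ is within $\eta(L)$ of $\omega$, and $\rho_{\Lambda_{n_1}}$ is within $\eta(L)$ of $\rho_{\Lambda_L}$. This proves (1.2).

Applying (1.2) to $\omega=\rho_{\Lambda_{L'}}$ with $L'\ge L$, we see that the $\rho_{\Lambda_L}$ converge in norm on each $\mathcal A_X$. The limit is locally normal. It is a KMS state, because the finite volume dynamics converge in norm on local observables, locally uniformly in time [24]. Applying (1.2) to an arbitrary KMS state, we see that it equals this limit. $\square$

## 7. The heat kernel of a ferromagnet.

We restore $\beta$, and we fix $\Lambda$ and $D$. Two nearest neighbours of $\Lambda$ are *linked* if their bond is not in $D$. By the Feynman-Kac formula, $e^{-\beta H_{\Lambda,D}}$ defines a probability measure $\mathbb P$ on families $\xi=(\xi_\lambda)_{\lambda\in\Lambda}$ of $\beta$-periodic loops. With respect to independent one-site loops, its density is proportional to
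$$\exp\Big(J\sum_{\{\lambda,\mu\}\ \rm linked}\int_0^\beta b(\xi_\lambda(\tau))\,b(\xi_\mu(\tau))\,d\tau\Big).$$
Let $\mathbb P_Y^\zeta$ be the law of the loops in $Y$, given the loops $\zeta$ outside $Y$. Let $\mathbb P_Y^\pm$ be the same law with $b(\zeta_\mu)$ replaced by $\pm1$.

We set $u_\lambda=(\xi_\lambda(0),\xi_\lambda(\beta/2))$. Let $\Omega>0$ be the integral kernel of $Z_{\Lambda,D}^{-1/2}e^{-\beta H_{\Lambda,D}/2}$, seen as a function of $u$. Then $\Omega^2$ is the density of $u$, and
$$\rho_{\Lambda,D}(A)=\langle\Omega,A\Omega\rangle,\tag{7.1}$$
where $A$ acts on the variables at time $0$. We denote the marginal and conditional densities of $u$ by $\mathsf p$.

After discretization of the time, we have a classical ferromagnet with a log-supermodular density and even one-site measures. Two standard properties pass to the limit (see [19], and [1], Chapter 2).

- *Monotonicity.* The measure $\mathbb P_Y^\zeta$, possibly conditioned on some of the $u_\lambda$, increases stochastically with $\zeta$ and with the prescribed values. The extreme boundary conditions are $\pm$.
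- *Griffiths' inequalities.* With nonnegative fields, the means of products of the $b(\xi_\lambda(\tau))$ are nonnegative, and increase with the couplings and the fields.

For $X\subset\Lambda$, let $X^{(r)}$ be the set of sites of $\Lambda$ within distance $r+1$ of $X$. Let $N(X)$ be the set of sites outside $X$ which are linked to $X$. We set
$$m_X(\xi)=\sum_{\lambda\in N(X)}\int_0^\beta b(\xi_\lambda)\,d\tau,\qquad d_X(\xi,\xi')=\sum_{\lambda\in N(X)}\int_0^\beta|b(\xi_\lambda)-b(\xi'_\lambda)|\,d\tau.$$
If $Y=X^{(r)}$, the two properties above and the symmetry $x\mapsto-x$ give
$$\mathbb P_Y^+(m_X)-\mathbb P_Y^-(m_X)\le C|X|\,\theta(r).\tag{7.2}$$

**Lemma 7.1.** *Let $Y=X^{(r)}$.*

*a) If $f$ is $k$-Lipschitz for $d_X$, then $|\mathbb P_Y^\zeta(f)-\mathbb P(f)|\le Ck|X|\theta(r)$ for all $\zeta$. The same holds, with $k=\|f\|_\infty$, if $f$ is a bounded function of the loops in $X$.*

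*b) We have*
$$\int\mathsf p(u_{\Lambda\setminus X})\,\big|\mathsf p(u_X|u_{\Lambda\setminus X})-\mathsf p(u_X|u_{Y\setminus X})\big|\,du\le C|X|\,\theta(r).$$

*Proof.* If $f$ is real and $k$-Lipschitz, then $km_X\pm f$ are increasing functions. For two measures such that $\mathbb Q'$ dominates $\mathbb Q$, it follows that
$$|\mathbb Q'(f)-\mathbb Q(f)|\le k\big(\mathbb Q'(m_X)-\mathbb Q(m_X)\big).\tag{7.3}$$
This extends to complex $f$, after multiplication by a phase. We compare each $\mathbb P_Y^\zeta$ with $\mathbb P_Y^+$, and we use (7.2). Since $\mathbb P(f)$ is an average of the $\mathbb P_Y^\zeta(f)$, the first statement follows.

If $f$ depends on the loops in $X$, we replace it by $\xi\mapsto\mathbb P_X^\xi(f)$. This function is $C\|f\|_\infty$-Lipschitz, since a change of $\xi$ modifies the exponent of the density by at most $C\,d_X(\xi,\xi')$. This proves a).

For b), let $\mathbb Q^{v,\zeta}$ be $\mathbb P_Y^\zeta$ conditioned on $u_{Y\setminus X}=v$, and let $g_\pm(v)=\mathbb Q^{v,\pm}(m_X)$. The conditioning concerns only sites outside $X$, so the preceding replacement is still allowed. By (7.3), for a function $f$ of $u_X$,
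$$|\mathbb Q^{v,\zeta}(f)-\mathbb Q^{v,+}(f)|\le C\|f\|_\infty\big(g_+(v)-g_-(v)\big).$$
Both conditional laws in b) are mixtures over $\zeta$ of the laws of $u_X$ under $\mathbb Q^{v,\zeta}$. Their $L^1$ distance is thus at most $C(g_+(v)-g_-(v))$. The functions $g_\pm$ are increasing, so that
$$\mathbb P(g_+)\le\mathbb P_Y^+(g_+)=\mathbb P_Y^+(m_X),\qquad\mathbb P(g_-)\ge\mathbb P_Y^-(g_-)=\mathbb P_Y^-(m_X).$$
We conclude with (7.2). $\square$

The next lemma replaces an operator by a function of the surrounding variables.

**Lemma 7.2.** *Let $Y=X^{(r)}$, and let $A$ be a bounded operator acting on the variables $u_X$. There is a function $a$ of $u_{Y\setminus X}$, with $|a|\le\|A\|$, such that, for every $B\in\mathcal A_{\Lambda\setminus Y}$,*
$$|\langle\Omega,(A-a)B\,\Omega\rangle|\le C\big(|X|\,\theta(r)\big)^{1/2}\|A\|\,\|B\|.$$
*If $A$ is the multiplication by a function, then $a$ is its conditional expectation given $u_{Y\setminus X}$.*

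*Proof.* Let $\phi_v=\mathsf p(\,\cdot\,|u_{Y\setminus X}=v)^{1/2}$, which is a unit vector in the variables $u_X$. We set
$$a(v)=\langle\phi_v,A\phi_v\rangle,\qquad\widetilde\Omega(u)=\phi_{u_{Y\setminus X}}(u_X)\ \mathsf p(u_{\Lambda\setminus X})^{1/2}.$$
The operator $B$ acts only on the second factor, and it leaves the variables $u_{Y\setminus X}$ unchanged. Hence $\langle\widetilde\Omega,(A-a)B\widetilde\Omega\rangle=0$. Both $\Omega$ and $\widetilde\Omega$ are positive unit vectors, and by Lemma 7.1 b),
$$\|\Omega-\widetilde\Omega\|_2^2\le\|\Omega^2-\widetilde\Omega^2\|_1\le C|X|\,\theta(r).\qquad\square$$

## 8. Proof of Theorems 1.2 and 1.3.

*Proof of (1.3).* We may assume $|E_1|\le|E_2|$. We may also assume $\epsilon:=r^d\theta(r)|E_1|\le1$, since (1.3) is trivial otherwise. Let $X_1=E_1^{(r)}$, $X_2=X_1^{(r)}$ and $X_3=X_2^{(r)}$. The set $X_3$ is disjoint from $E_2$, and $|X_2|\le Cr^d|E_1|$.

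By Lemma 7.2 with $X=E_1$, we replace $A$ by a function $a$ of $u_{X_1}$. By the same lemma with $X=X_2$, we replace $a$ by its conditional expectation $a'$ given $u_{X_3\setminus X_2}$. Now $a'$ is an average of the numbers $\mathbb P_{X_2}^\zeta(a)$. By Lemma 7.1 a), it differs from the constant $\mathbb P(a)$ by at most $C\epsilon\|A\|$. With (7.1), we obtain
$$|\rho_{\Lambda,D}(AB)-\mathbb P(a)\,\rho_{\Lambda,D}(B)|\le C\epsilon^{1/2}\|A\|\,\|B\|.$$
Applying this also with $B=1$, we get (1.3). In particular, $(H_1)$ holds if $\theta$ is negligible.

*Verification of $(H_2)$.* Assume $\theta(r)\le Ce^{-r^\kappa}$, and choose $\nu\ge1$ with $\nu\kappa>d$. Let $X_j$ and $A_j$ be as in $(H_2)$. Given the loops $\xi$ outside $X_j$, let $T_j(\xi)$ be the time-ordered exponential, over $[0,\beta]$, of minus the Hamiltonian
$$H_{X_j,D}-J\sum b(x_\lambda)\,b(\xi_\mu(\tau)).$$
The sum is taken over the linked pairs with $\lambda\in X_j$ and $\mu\notin X_j$. Let
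$$f_j(\xi)={\rm Tr}\big(A_jT_j(\xi)\big)\big/{\rm Tr}\,T_j(\xi).$$
The Feynman-Kac formula, applied only to the sites outside the $X_j$, gives
$$\rho_{\Lambda,D}\Big(\prod_j(1+A_j)\Big)=\mathbb P\Big(\prod_j(1+f_j)\Big),\qquad\rho_{\Lambda,D}(A_j)=\mathbb P(f_j).$$

Let $Z_j=Z_{X_j,D}$. The Dyson series and Hölder's inequality for Schatten norms give
$$\|T_j(\xi)\|_1\le e^{C|X_j|}Z_j,\qquad\|T_j(\xi)-T_j(\xi')\|_1\le Ce^{C|X_j|}Z_j\ d_{X_j}(\xi,\xi').$$
The Feynman-Kac formula gives ${\rm Tr}\,T_j(\xi)\ge e^{-C|X_j|}Z_j$. Hence $f_j$ is $e^{Ca^d}$-Lipschitz for $d_{X_j}$.

Let $r=\lfloor a^\nu/2\rfloor-3$ and $Y_j=X_j^{(r)}$. These sets are disjoint and not linked to each other. Given the loops $\zeta$ outside them, the $f_j$ are therefore independent. By Lemma 7.1 a),
$$|\mathbb P_{Y_j}^\zeta(1+f_j)|\le1+\rho_{\Lambda,D}(A_j)+e^{Ca^d}\theta(r).$$
The last term is negligible in $a$, and $(H_2)$ follows.

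*End of the proof of Theorem 1.2.* If $\theta$ is negligible, Theorem 1.1 applies. Conversely, the Gibbs state of $\Lambda_L$ with the $+$ boundary condition is a system over $\Lambda_L$, and $\rho_{\Lambda_L}(b(x_0))=0$ by symmetry. Thus (1.2) implies $\theta(L)\le\eta(L)$. $\square$

*Proof of Theorem 1.3, point a).* The argument is a variant of Simon's inequality [27]. Let
$$G(\lambda,\tau)=\sup_n\ \mathbb P_{\Lambda_n}\big(\xi_0(0)\,\xi_\lambda(\tau)\big),$$
where $\mathbb P_{\Lambda_n}$ is the free loop measure. By Griffiths' inequalities, the two-point functions increase to a nonnegative, translation invariant limit. We apply the Cauchy-Schwarz inequality to $\sum_{\lambda\in\Lambda_k}\xi_\lambda$ at the times $0$ and $\tau$, we divide by $|\Lambda_k|$, and we let $k\to\infty$. This gives $\sum_\lambda G(\lambda,\tau)\le\chi$ for all $\tau$.

After discretization of the time, the one-site measure is either $\delta_{-1}+\delta_1$, or $e^{-V}dx$ on $]-1,1[$ with $V$ even, $C^1$, and $V'$ convex on $[0,1[$. For such measures the GHS inequality holds [16], and it passes to the limit: with nonnegative fields, the third cumulants are nonpositive. In particular, the covariances decrease when the fields increase.

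Consider $\Lambda_{n+k+1}$ with the $+$ boundary condition, and multiply the couplings of $\partial\Lambda_n$ by $s\in[0,1]$. Denote the mean value by $\langle\cdot\rangle_s$, and the covariance by a semicolon. We have $\langle\xi_0(0)\rangle_0=0$ and $\langle\xi_0(0)\rangle_1=\theta(n+k+1)$. For a pair $\{\lambda,\mu\}\in\partial\Lambda_n$, with $\xi_\lambda$ and $\xi_\mu$ taken at time $\tau$, the GHS and Griffiths inequalities give
$$\langle\xi_0(0);\xi_\lambda\xi_\mu\rangle_s\le\langle\xi_0(0);\xi_\lambda\rangle_s\langle\xi_\mu\rangle_s+\langle\xi_0(0);\xi_\mu\rangle_s\langle\xi_\lambda\rangle_s\le\big(G(\lambda,\tau)+G(\mu,\tau)\big)\,\theta(k).$$
Integrating $\frac d{ds}\langle\xi_0(0)\rangle_s$ over $[0,1]$, we obtain
$$\theta(n+k+1)\le\theta(k)\ J\sum_{\{\lambda,\mu\}\in\partial\Lambda_n}\int_0^\beta\big(G(\lambda,\tau)+G(\mu,\tau)\big)\,d\tau.$$
If $\chi<\infty$, the factor of $\theta(k)$ is at most $1/2$ for some $n$. Since $\theta$ is nonincreasing, it decays exponentially. The other conclusions follow from Theorem 1.2.

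*Point b).* By Theorem 1.1 of [6], if $J<J_c$, the two-point function of the $+$ state decays exponentially. It dominates the free one, so that $\chi<\infty$, and a) applies. If $J>J_c$, the spontaneous magnetization is positive, and it is a lower bound for every $\theta(n)$. A limit point of the Gibbs states with $+$ boundary condition, and its image under $x\mapsto-x$, are then two distinct KMS states. $\square$
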